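\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Tangent cones of monomial space curves]{A short proof of the width bound for tangent cones of monomial space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a numerical semigroup with three minimal generators, $\tilde H$ its interval completion, and $s$ the width of $\tilde H$. Lan, Tu and Vu bounded the Betti numbers of the ideal $I_H^*$ of the tangent cone of $K[H]$ by $s+1$, $3s-3$ and $2s-3$, and also by those of $I_{\tilde H}^*$. We give a short proof of their theorem which computes the equations of neither the curve nor its tangent cone. It yields the stronger bounds $s+1$, $2s-2$ and $s-2$.
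\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a numerical semigroup $H$ with minimal generators $n_1<\cdots<n_d$. Write $I_H\subset K[x_1,\ldots,x_d]$ for the ideal of the monomial curve $t\mapsto(t^{n_1},\ldots,t^{n_d})$. The tangent cone of this curve at the origin is defined by $I_H^*=(f^*\mid 0\ne f\in I_H)$, where $f^*$ is the nonzero homogeneous component of $f$ of least degree. By results of Vu \cite{V} and of Herzog and Stamate \cite{HS}, the Betti numbers of $I_H$ and $I_H^*$ take only finitely many values once the width $n_d-n_1$ is fixed. The interval completion $\tilde H=\langle n_1,n_1+1,\ldots,n_d\rangle$ is expected to supply an explicit bound.

\begin{conj}\label{conj}
For every $H$ and every $i$, one has $\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)$.
\end{conj}

Herzog and Stamate \cite[Conjecture 2.4]{HS} posed this for $i=0$, and verified it for all $i$ when the generators form an arithmetic sequence. Caviglia, Moscariello and Sammartano \cite{CMS} bounded $\beta_i(I_H)$ by an explicit function of the width; see \cite{MoS} for a survey.

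For $d=3$ the ideal $I_H$ needs at most three generators \cite{H}, whereas examples of Shibuta (see \cite[Section 3]{HS}) show that $I_H^*$ can need arbitrarily many. This case of Conjecture \ref{conj} is due to Lan, Tu and Vu \cite[Theorem 1.1]{LTV}. We prove their theorem in the following sharper form.

\begin{thm}\label{thm_main}
Let $H$ be minimally generated by $n_1<n_2<n_3$, and let $s=\min(n_1-1,n_3-n_1)$, the width of $\tilde H$. Then
\begin{enumerate}
\item $\beta_0(I_H^*)=\mu(I_H^*)\le s+1$,
\item $\beta_1(I_H^*)\le 2s-2$,
\item $\beta_2(I_H^*)\le s-2$.
\end{enumerate}
Moreover, $\beta_i(I_H^*)\le\beta_i(I_{\tilde H}^*)$ for every $i$.
\end{thm}

Minimality of the generators is also the standing convention of \cite{LTV}. It makes them incongruent modulo $n_1$, so $s\ge2$. Thus (2) and (3) imply the bounds $3s-3$ and $2s-3$ given there.

The proof in \cite{LTV} runs through the cases of Herzog's description of $I_H$, constructs a Gr\"obner basis of $I_H^*$ by recursive rational approximation, and applies the bound on syzygies that comes from cyclic polytopes. We need none of these steps. Our argument is as follows.
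\begin{enumerate}
\item We pass to an initial ideal $J\subset K[x,y,z]$ of $I_H^*$. The least power $y^e$ in $J$ has $e\le s+1$.
\item A minimal generator of $J$ divisible by $x$ comes from a binomial $x^iz^k-y^j$ with $i+k<j<e$. One cancellation shows that $y^{e-j}z^k\in J$. For the least such $k$, these two monomials leave room for at most $e$ generators. If there is no such generator, we count residues modulo $n_1$.
\item When the generators are added in order of their $z$-exponents, each colon ideal is generated by at most two pure powers. This bounds the syzygies.
\end{enumerate}

The new point is the cancellation and count in step (2). Passing to an initial ideal is common to \cite{LTV} and \cite{CMS}. The shapes of the generators, and the use of a homogeneous binomial to bring in the width, already appear in \cite{LTV}. Asking whether $x$ divides a leading monomial is familiar from the Cohen--Macaulay criterion in \cite{AMS}, and the residue count is the usual Ap\'ery set argument. Step (3) is the standard method of iterated mapping cones; see \cite{HT}.

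Section \ref{sec_pre} introduces $J$ and recalls two textbook results. Section \ref{sec_gens} counts the generators of $J$. Section \ref{sec_betti} bounds its syzygies and makes the comparison with $\tilde H$.

\section{Preliminaries}\label{sec_pre}

Besides basic properties of graded free resolutions, we use the following facts.
\begin{itemize}
\item[(A)] For a homogeneous ideal $I$ of a polynomial ring and any monomial order, $\beta_i(I)\le\beta_i(\ini(I))$ for all $i$ \cite[Theorem 8.29]{MS}.
\item[(B)] The ideal $P\subset K[x_0,\ldots,x_s]$ of $2\times2$ minors of
\[
\begin{pmatrix}x_0&\cdots&x_{s-1}\\ x_1&\cdots&x_s\end{pmatrix}
\]
has height $s-1$. Its minimal free resolution is the Eagon--Northcott complex, so $\Tor_i(P,K)$ is concentrated in degree $i+2$ and has dimension $(i+1)\binom{s}{i+2}$ \cite[Section 6A]{E}.
\end{itemize}

From now on $H$ and $s$ are as in Theorem \ref{thm_main}, and $S=K[x,y,z]$. The \emph{weight} of a monomial is $\wt(x^iy^jz^k)=in_1+jn_2+kn_3$. A polynomial lies in $I_H$ exactly when its coefficients in each weight sum to zero. We order monomials $u$ by comparing the triples
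\[
(\wt u,\ -\deg u,\ \deg_y u)
\]
lexicographically. This is a monomial order $\succ$, because the triple is additive, determines $u$, and has positive first entry for $u\neq1$. Put $J=\ini(I_H^*)$. A \emph{generator} of $J$ will always mean a minimal monomial generator.

For monomials $u$ and $v$, write
\[
u\to v\qquad\text{if}\qquad \wt u=\wt v\ \text{ and }\ u\succ v.
\]
This relation is transitive, is preserved by multiplying or cancelling a common factor, and implies $\deg u\le\deg v$. As $n_1<n_2<n_3$, a power of $x$ has larger degree than any other monomial of its weight, and a power of $z$ has smaller degree than any other monomial of its weight. Therefore
\begin{equation}\label{eq_pure}
u\to v\quad\Longrightarrow\quad u\text{ is not a power of }x\text{ and }v\text{ is not a power of }z.
\end{equation}

\begin{lem}\label{lem_arrow}
A monomial $u$ lies in $J$ if and only if $u\to v$ for some $v$. If $u$ is a generator of $J$, then every such $v$ is coprime to $u$.
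\end{lem}

\begin{proof}
If $u\to v$, then $(u-v)^*\in I_H^*$ equals $u$ or $u-v$, so $u\in J$. Conversely, a monomial $u\in J$ is the leading monomial of a form in $I_H^*$, and every nonzero form in $I_H^*$ equals $f^*$ for some $f\in I_H$. This $f$ involves a second monomial $v$ of the same weight as $u$. Either $\deg v>\deg u$ or $v$ occurs in $f^*$, and in both cases $u\to v$.

Finally, if $u\to v$ and $w=\gcd(u,v)$, then $u/w\to v/w$, so $u/w\in J$. For a generator $u$ this forces $w=1$.
\end{proof}

Thus a monomial lies outside $J$ exactly when it is the least one of its weight. We have $y^{n_1}\to x^{n_2}$ and $y^{n_3-n_1}\to x^{n_3-n_2}z^{n_2-n_1}$. Hence $J$ has a generator $y^e$, where
\begin{equation}\label{eq_e}
e\le\min(n_1,\,n_3-n_1)\le s+1.
\end{equation}

\section{Initial ideals of monomial space curves}\label{sec_gens}

In this section we bound $\mu(J)$. We first compare $y^e$ with a generator involving $x$.

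\begin{lem}\label{lem_key}
Let $u$ be a generator of $J$ divisible by $x$. Then there are positive integers $i,j,k$ such that
\[
u=x^iz^k,\qquad i+k<j<e,\qquad y^{e-j}z^k\in J.
\]
\end{lem}

\begin{proof}
Let $v$ be the least monomial of the same weight as $u$. By Lemma \ref{lem_arrow}, we have $u\to v$, $v\notin J$ and $\gcd(u,v)=1$. In particular $x\nmid v$. By \eqref{eq_pure} it follows that $y\mid v$, so $y\nmid u$. By \eqref{eq_pure} again $z\mid u$, so $z\nmid v$. Thus $u=x^iz^k$ and $v=y^j$ with $i,j,k>0$. We have $i+k<j$, since equal degrees would give $v\succ u$, and $j<e$, since $v\notin J$.

Lemma \ref{lem_arrow} also gives $y^e\to x^pz^q$ for some $p,q\ge0$. Hence
\[
x^iy^{e-j}z^k\to y^e\to x^pz^q.
\]
If $p\le i$, cancelling $x^p$ from the outer terms leaves a power of $z$ on the right, contrary to \eqref{eq_pure}. So $p>i$, and cancelling $x^i$ gives $y^{e-j}z^k\to x^{p-i}z^q$. Therefore $y^{e-j}z^k\in J$.
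\end{proof}

\begin{lem}\label{lem_count}
The ideal $J$ has at most $s+1$ generators.
\end{lem}

\begin{proof}
We use repeatedly that two distinct generators cannot differ in only one exponent.

\medskip
\noindent\textbf{Case 1.} Some generator is divisible by $x$. Choose such a generator $x^iz^k$ with $k$ least, and take $j$ as in Lemma \ref{lem_key}. The generators with $z$-exponent less than $k$ lie in $K[y,z]$. They have distinct $z$-exponents, so there are at most $k$ of them.

Every other generator is $wz^l$ with $l\ge k$ and $w\in K[x,y]$, and it is determined by $w$. By Lemma \ref{lem_key}, $xy\nmid w$. Since $x^iz^k$ and $y^{e-j}z^k$ lie in $J$, minimality leaves only
\[
w\in\{1,\ x,\ldots,x^i,\ y,\ldots,y^{e-j}\}.
\]
From $i+k<j$ and \eqref{eq_e} we obtain
\[
\mu(J)\le k+1+i+(e-j)\le e\le s+1.
\]

\medskip
\noindent\textbf{Case 2.} All generators lie in $K[y,z]$. Their $y$-exponents are distinct and at most $e$, so $\mu(J)\le e+1$. The monomials $1,y,\ldots,y^{e-1}$ lie outside $J$. So does $z$, which is the only monomial of weight $n_3$. Multiplying these $e+1$ monomials by powers of $x$ keeps them outside $J$, and distinct monomials outside $J$ have distinct weights. Their $e+1$ weights are therefore pairwise incongruent modulo $n_1$. Thus $e\le n_1-1$, which together with \eqref{eq_e} gives $e\le s$.
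\end{proof}

\begin{exm}\label{exm}
Take $H=\langle4,5,11\rangle$, so that $s=3$. Here $y^4\to x^5$, $yz\to x^4$, $xz\to y^3$ and $z^2\to x^3y^2$. The monomials outside $(y^4,yz,xz,z^2)$ have distinct weights, so this ideal is $J$. Its generators are initial forms, so it is also $I_H^*$. We are in Case 1 with $i=k=1$, $j=3$ and $e=4$, and the count there is exact.
\end{exm}

\section{Bounds for the Betti numbers}\label{sec_betti}

We finish by showing that $(s+1,\,2s-2,\,s-2)$ lies between the Betti numbers of $J$ and those of $I_{\tilde H}^*$. For a graded module $M$, put $\beta(M)=(\beta_0(M),\beta_1(M),\beta_2(M))$. Such triples are compared entry by entry.

\begin{lem}\label{lem_upper}
We have $\beta(J)\le(s+1,\,2s-2,\,s-2)$.
\end{lem}

\begin{proof}
List the generators $u_1,\ldots,u_r$ of $J$ by nondecreasing $z$-exponent, putting those not divisible by $x$ first in case of a tie. By Lemma \ref{lem_key}, a generator $x^iz^k$ with $i>0$ is preceded both by $y^e$ and by a generator dividing $y^{e-j}z^k$. These two are different, because $j>0$. So $x$ divides neither $u_1$ nor $u_2$.

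The ideals $(u_1,\ldots,u_t)$ filter $J$. Up to a shift, the successive quotients are $S/L_t$, where
\[
L_t=(u_1,\ldots,u_{t-1}):u_t=\bigl(u_l/\gcd(u_l,u_t)\mid l<t\bigr).
\]
The monomials on the right are not divisible by $z$, by the choice of ordering, nor by $xy$, by Lemma \ref{lem_key}. Hence $L_1=0$, each $L_t$ with $t=2,3$ is of the form $(y^q)$, and each later $L_t$ is of the form $(x^p)$, $(y^q)$ or $(x^p,y^q)$. Betti numbers are subadditive along a filtration, and $r\le s+1$ by Lemma \ref{lem_count}. Since $s\ge2$, we get
\[
\beta(J)\le(1,0,0)+2\,(1,1,0)+(s-2)(1,2,1)=(s+1,\,2s-2,\,s-2).\qedhere
\]
\end{proof}

The Betti numbers of $I_{\tilde H}^*$ are known exactly \cite{SZ}; see also \cite[Theorem 4.1]{GSS} and \cite[Proposition 2.5]{HS}. We need only a rough estimate. We prove it directly, starting as in \cite{GSS} from the ideal $P$ of (B).

\begin{lem}\label{lem_lower}
If $s\ge3$, then $\beta(I_{\tilde H}^*)\ge(s+1,\,2s-2,\,s-2)$.
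\end{lem}

\begin{proof}
The minimal generators of $\tilde H$ are $n_1,n_1+1,\ldots,n_1+s$. So $Q=I_{\tilde H}^*\subset K[x_0,\ldots,x_s]$ has height $s$ and contains no nonzero linear form. It contains $P$, as the minors are homogeneous elements of $I_{\tilde H}$. Thus $M=Q/P$ is nonzero and generated in degrees at least $2$. Consequently $\Tor_{i+1}(M,K)$ lives in degrees at least $i+3$, and by (B) every connecting map $\Tor_{i+1}(M,K)\longrightarrow\Tor_i(P,K)$ is zero. Hence $\beta(Q)=\beta(P)+\beta(M)$.

As $PM=0$, the projective dimension of $M$ is at least the height $s-1\ge2$ of $P$. So the first syzygy module of $M$ is not free. Being torsion-free, it is then not cyclic either. Therefore $\beta(M)\ge(1,2,1)$, and
\[
\beta(Q)\ge\Bigl(\tbinom s2+1,\ 2\tbinom s3+2,\ 3\tbinom s4+1\Bigr).
\]
For $s\ge3$ we have $\binom s2\ge s$, $\binom s3\ge s-2$ and $\binom s4\ge s-3$, which gives the claim.
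\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Parts (1)--(3) follow from (A) and Lemma \ref{lem_upper}. By Hilbert's syzygy theorem, $\beta_i(I_H^*)=0$ for $i\ge3$. So for $s\ge3$ the last assertion follows from Lemma \ref{lem_lower}.

Let $s=2$. If $n_3-n_1=2$, then $H=\tilde H$. Otherwise $n_1=3$ and $\tilde H=\langle3,4,5\rangle$. Then $I_{\tilde H}^*=(y^2-xz,\,yz,\,z^2)$ has Betti numbers $(3,2,0)$, which are the bounds in (1)--(3).
\end{proof}

\begin{rem}
\begin{enumerate}
\item All three bounds of Theorem \ref{thm_main} are attained by $\langle3,4,5\rangle$, and also by the semigroup of Example \ref{exm}, for which $\beta(I_H^*)=(4,4,1)$.
\item The sharper bounds matter for the comparison with $\tilde H$. For $\tilde H=\langle6,7,8,9\rangle$ we have $s=3$, and the formulas cited above give $\beta(I_{\tilde H}^*)=(4,5,2)$. Here the bounds $(s+1,\,3s-3,\,2s-3)=(4,6,3)$ would not suffice by themselves.
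\end{enumerate}
\end{rem}

\end{document}
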